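\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divisor}{div}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{A short proof of Hashimoto's factoriality criterion
for rings generated by semiinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{2020 \textit{Mathematics Subject Classification}.
Primary 13A50, Secondary 13C20.
Key Words and Phrases. semiinvariant, UFD, Krull domain, class group.}}

\begin{abstract}
Let a connected smooth affine group over a field act on a finitely
generated normal domain $S$. Hashimoto found a sufficient condition for
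the subring $A$ generated by the semiinvariants to be a UFD.
We give a short proof of his theorem, based on Gauss's lemma and Nagata's
theorem on class groups.
The proof applies to any Krull domain $S$, and it also gives generators
of the class group of $A$.
\end{abstract}

\section{Introduction}

We fix an arbitrary field $k$ and a connected smooth affine algebraic group
$G$ over $k$, with character group $X(G)$.
For a commutative $k$-algebra $S$ with a $G$-action, $S^G$ is the ring of
invariants, and $S_G$ is the subalgebra spanned by the semiinvariants.

Suppose that $k$ is algebraically closed and $X(G)$ is trivial.
By a remark of Popov \cite[p.~376]{Popov}, if $S$ is a finitely generated
UFD, then $S^G$ is a UFD.
Hashimoto \cite[Theorem~4.25]{Hashimoto} extended this to arbitrary
fields, to semiinvariants, and to normal domains which need not be factorial.
The purpose of this note is to give a short proof of his theorem,
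in the following stronger form.

\begin{trivlist}
\item[\hskip\labelsep\bf Theorem~\ref{main.thm}]\it
Let $S$ be a Krull domain with a $G$-action, $K$ the integral closure of $k$
in $S$, and $A=S_G$.
Let $\Gamma$ be a set of $G$-stable height one primes of $S$.
Suppose that
\begin{description}
\item[(a)] $X(G)\rightarrow X(K\otimes_k G)$ is surjective;
\item[(b)] $Q_G(S)_G\subset Q(A)$; and
\item[(c)] the subgroup of $\Cl(S)$ generated by $\Gamma$ contains the class
of every $G$-stable height one prime.
\end{description}
Let $\Gamma_A$ be the set of those ideals $P\cap A$, $P\in\Gamma$, which
have height one. Then
\begin{description}
\item[(i)] $A$ is a Krull domain, and $\Gamma_A$ generates $\Cl(A)$.
\item[(ii)] If all members of $\Gamma_A$ are principal, then $A$ is a UFD.
In this case, for each $G$-stable height one prime $Q$ of $S$, the ideal
$Q\cap A$ is principal whenever it has height one; and $S^G=A$ is a UFD
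if $X(G)$ is trivial.
\end{description}
\end{trivlist}

Here $Q(\cdot)$ denotes the field of fractions, and $Q_G(S)_G$ is the span of
the semiinvariants in $Q(S)$, see (\ref{semi.par}).
Hashimoto's theorem is {\bf (ii)} for a finitely generated normal domain $S$.

The original proof has two parts, and we shorten both.
The first part shows that a rational function with $G$-stable divisor is a
semiinvariant. In \cite{Hashimoto} this is done by passing to a separably
closed field and constructing an equivariant normal projective completion.
We apply Gauss's lemma in $Q(S)\otimes_k k[G]$, over the given field.
The second part computes the intersection of a divisorial ideal of $S$ with
$Q(A)$. For this, \cite{Hashimoto} needs a finiteness result for
the height one primes of $S$ whose contractions have height at least two.
We only compare the divisors on $S$ and on $A$ of a single function,
and such primes play no role.
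Equivariant primary decomposition, quotients of group schemes, and the
structure theory of the ring $Q_G(S)$ are not needed either.
We use no result of \cite{Hashimoto}; the textbook facts that we do use are
listed in (\ref{krull.par}) and (\ref{group.par}).

The ingredients have a long history, and our contribution is the short route
through them.
Lemma~\ref{unit.thm} is a form of Rosenlicht's unit theorem
\cite{Rosenlicht}, see also \cite{Sweedler}. Its proof adapts the classical
one, with valuation rings in place of the divisors of a normal completion.
Lemma~\ref{divisor.thm} is well known over an algebraically closed field
(see the introduction of \cite{Tange}), and corresponds to
\cite[Lemma~4.13]{Hashimoto} in general.
Inverting the homogeneous elements is the usual way to study the class group
of a graded ring, cf.\ \cite[\S10]{Fossum} and \cite[Lemma~2.20]{Hashimoto}.
The function $f$ in the proof of Theorem~\ref{main.thm} is the one used by
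Hashimoto.
The comparison of $\Cl(S^G)$ with $\Cl(S)$ for connected $G$ goes back to
Magid \cite{Magid} and, for Krull domains over any field, to Waterhouse
\cite{Waterhouse}. The lying-over property in Lemma~\ref{over.thm} is
standard in that setting, cf.\ \cite[\S2]{Nakajima}.

Section~2 fixes the notation.
In section~3, we recognize semiinvariants by their divisors.
In section~4, we prove the theorem.

\section{Preliminaries}

\para\label{krull.par}
For a Krull domain $D$, let $X^1(D)$ be the set of its height one primes,
$v_P$ the normalized valuation at $P\in X^1(D)$, and
$\divisor_D f=\sum_P v_P(f)P$.
We use the following facts from commutative algebra.
\begin{description}
\item[(1)] A Noetherian normal domain is Krull, and so is the intersection of
two Krull domains contained in a common field \cite[Theorem~12.4]{Matsumura}.
\item[(2)] A Krull domain $D$ is a UFD if and only if $\Cl(D)=0$
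\cite[\S6]{Fossum}.
\item[(3)] (Nagata) If $D$ is Krull, $H\subset D\setminus\{0\}$ is
multiplicatively closed, and $H^{-1}D$ is a UFD, then $\Cl(D)$ is generated
by the height one primes which meet $H$ \cite[\S7]{Fossum}.
\item[(4)] The integral closure of $k$ in an extension field $L$ is the
intersection of the valuation rings of $L$ containing $k$
\cite[Theorem~10.4]{Matsumura}.
\end{description}

\para\label{group.par}
Unadorned tensor products are over $k$.
Put $R=k[G]$, with coproduct $\Delta$ and antipode $\sigma$.
For a $k$-algebra $D$ and $u\in D\otimes R$, let $u(e)\in D$ be the value of
$u$ at the identity element of $G$.
We write $d$ for $d\otimes1\in D\otimes R$.

We use two basic facts on $G$, see \cite[\S\S1, 8, 11]{Borel}.
First, $G$ is geometrically integral, so $D\otimes R$ is a domain
whenever $D$ is.
Second, the characters of $G$, that is, the units $\chi\in R$ with
$\Delta\chi=\chi\otimes\chi$, are linearly independent, and $X(G)$ is free
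abelian of finite rank (it embeds in the character group of a maximal torus
of $\bar k\otimes G$).

\para\label{semi.par}
From now on, $S$ is a Krull domain with a $G$-action, $L=Q(S)$, and $K$ is the
integral closure of $k$ in $S$. Since $S$ is normal, $K$ is also the
integral closure of $k$ in $L$.
The action is given by a $k$-algebra map $\omega:S\rightarrow S\otimes R$
such that
\[
\omega(s)(e)=s,\qquad (\omega\otimes1)\omega=(1\otimes\Delta)\omega.
\]
The maps $\omega$, $\omega\otimes 1$ and $1\otimes\Delta$ are injective
homomorphisms of domains. We extend them to the fields of fractions, where the
second identity remains valid.
An ideal $I$ of $S$ is {\em $G$-stable} if $\omega(I)\subset I\otimes R$.

For $\chi\in X(G)$, put $L^\chi=\{f\in L\mid\omega(f)=f\otimes\chi\}$.
By a {\em semiinvariant} we mean a nonzero element of some $L^\chi$.
The semiinvariants form a subgroup of $L^\times$.
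Let $H$ be the set of semiinvariants lying in $S$, and put
\[
A=S_G=\sum_\chi (S\cap L^\chi),\qquad B=\sum_\chi L^\chi .
\]
The ring $Q_G(S)$ is defined in \cite[(3.4)]{Hashimoto} as the sum of all
$k$-subspaces $M\subset L$ with $\omega(M)\subset M\otimes R$, with coaction
$\omega$. It contains each $L^\chi$, so $Q_G(S)_G=B$.

\section{Semiinvariants and stable divisors}

\begin{lemma}[cf.~\cite{Rosenlicht}]\label{unit.thm}
If $u$ is a unit of $L\otimes R$ with $u(e)=1$, then $u\in K\otimes R$.
\end{lemma}

\begin{proof}
Expand $u$ and $u^{-1}$ in a $k$-basis of $R$.
By (\ref{krull.par})(4), it is enough to show that the coefficients of $u$
lie in every valuation ring $(V,\fm)$ of $L$ containing $k$.
Factoring out coefficients of least value, write $u=au_1$ and $u^{-1}=bu_2$,
where $a,b\in L^\times$, and $u_1,u_2$ lie in $V\otimes R$ but not in
$\fm\otimes R$.
As $(V/\fm)\otimes R$ is a domain, $(ab)^{-1}=u_1u_2$ lies in
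$V\setminus\fm$. Hence $ab\in V$.
Evaluation at $e$ gives $b^{-1}=u_2(e)\in V$.
Therefore $a\in V$, and $u\in V\otimes R$.
\end{proof}

\begin{lemma}[cf.~{\cite[Lemma~4.13]{Hashimoto}}]\label{divisor.thm}
Suppose that $X(G)\rightarrow X(K\otimes G)$ is surjective.
If $f\in L^\times$ and every prime occurring in $\divisor_S f$ is $G$-stable,
then $f$ is a semiinvariant.
\end{lemma}

\begin{proof}
The ideal $I=\prod_{v_P(f)\neq0} P^{|v_P(f)|}$ is nonzero and $G$-stable, and
$f^{\pm1}I\subset S$.
Take $0\neq s\in I$, and write $\omega(s)=\sum_i s_i\otimes r_i$ with
$s_i\in I$.
Coassociativity and the antipode identity give
$s=\sum_i\omega(s_i)(1\otimes\sigma r_i)$. So
\[
s\,\omega(f^{\pm1})=\sum_i\omega(f^{\pm1}s_i)(1\otimes\sigma r_i)
\in S\otimes R.
\]
Thus $u=\omega(f)/f$ is a unit of $L\otimes R$.
Evaluating $\omega(fs)=fu\,\omega(s)$ at $e$, we get $u(e)=1$.
By Lemma~\ref{unit.thm}, $u\in K\otimes R$.

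For $c\in K$, the element $\omega(c)-c$ of the domain $S\otimes R$ is algebraic
over $k$, hence zero or a unit. It vanishes at $e$, so $\omega(c)=c$.
Consequently, applying $\omega\otimes1$ and $1\otimes\Delta$ to $\omega(f)=fu$
yields
\[
f\cdot(u\otimes_K u)=f\cdot(1\otimes\Delta)(u).
\]
So $u$ is a character of $K\otimes G$.
By hypothesis $u=1\otimes\chi$ with $\chi\in X(G)$, and $f\in L^\chi$.
\end{proof}

\section{Factoriality of the ring of semiinvariants}

\begin{lemma}\label{laurent.thm}
\begin{description}
\item[(i)] $B$ is a Laurent polynomial ring in finitely many variables over a
field, and $A=S\cap B$. In particular, $A$ is a Krull domain.
\item[(ii)] If $B\subset Q(A)$, then every semiinvariant is a quotient of two
elements of $H$, and so $B=H^{-1}A$.
\end{description}
\end{lemma}

\begin{proof}
{\bf (i)}
If $b=\sum_\chi b_\chi$ with $b_\chi\in L^\chi$, then
$\omega(b)=\sum_\chi b_\chi\otimes\chi$.
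Since characters are linearly independent, $b$ determines its components
$b_\chi$, and these lie in $S$ if $b$ does.
Hence $B=\bigoplus_\chi L^\chi$ and $A=S\cap B$.
The component $F$ of trivial weight is a field, and the $\chi$ with
$L^\chi\neq0$ form a subgroup of $X(G)$.
Choose semiinvariants $t_1,\dots,t_n$ whose weights are a basis of this
subgroup. Then $B=F[t_1^{\pm1},\dots,t_n^{\pm1}]$.
The last assertion follows from (\ref{krull.par})(1).

{\bf (ii)}
For a semiinvariant $f$, write $fb=a$ with nonzero $a,b\in A$.
If $b_\chi$ is a nonzero component of $b$, then $fb_\chi$ is a component of
$a$. So both $b_\chi$ and $fb_\chi$ lie in $H$.
\end{proof}

\begin{lemma}\label{over.thm}
If $\fp\in X^1(A)$ meets $H$, then $\fp=P\cap A$ for some $G$-stable
$P\in X^1(S)$.
\end{lemma}

\begin{proof}
Take $h\in\fp\cap H$, and write $\divisor_S h=\sum_i n_iP_i$ with $n_i>0$.
Suppose that each $P_i$ contains some $a_i\in A\setminus\fp$, and put
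$a=\prod_i a_i^{n_i}\notin\fp$.
Then $a/h\in S\cap B=A$, so $a\in hA\subset\fp$, a contradiction.
Hence some $P=P_i$ satisfies $h\in P\cap A\subset\fp$.
As $\fp$ has height one, $P\cap A=\fp$.

The kernel $P'$ of $S\xrightarrow{\omega}S\otimes R\rightarrow(S/P)\otimes R$
is prime. It contains the semiinvariant $h$, and evaluation at $e$ shows that
$P'\subset P$. As $P$ has height one, $P'=P$, which means that $P$ is
$G$-stable.
\end{proof}

\begin{theorem}\label{main.thm}
Let $S$ be a Krull domain with a $G$-action, $K$ the integral closure of $k$
in $S$, and $A=S_G$.
Let $\Gamma$ be a set of $G$-stable height one primes of $S$.
Suppose that
\begin{description}
\item[(a)] $X(G)\rightarrow X(K\otimes_k G)$ is surjective;
\item[(b)] $Q_G(S)_G\subset Q(A)$; and
\item[(c)] the subgroup of $\Cl(S)$ generated by $\Gamma$ contains the class
of every $G$-stable height one prime.
\end{description}
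Let $\Gamma_A$ be the set of those ideals $P\cap A$, $P\in\Gamma$, which
have height one. Then
\begin{description}
\item[(i)] $A$ is a Krull domain, and $\Gamma_A$ generates $\Cl(A)$.
\item[(ii)] If all members of $\Gamma_A$ are principal, then $A$ is a UFD.
In this case, for each $G$-stable height one prime $Q$ of $S$, the ideal
$Q\cap A$ is principal whenever it has height one; and $S^G=A$ is a UFD
if $X(G)$ is trivial.
\end{description}
\end{theorem}

\begin{proof}
{\bf (i)}
By {\bf (b)} and Lemma~\ref{laurent.thm}, $A$ is Krull and $H^{-1}A$ is a UFD.
So by Nagata's theorem, $\Cl(A)$ is generated by the $\fp\in X^1(A)$ which
meet $H$.
For each such $\fp$, choose a $G$-stable $\tilde\fp\in X^1(S)$ lying over it,
by Lemma~\ref{over.thm}.
The discrete valuation ring $S_{\tilde\fp}$ dominates $A_\fp$, so there is an
integer $m_\fp\geq1$ with
\begin{equation}\label{val.eq}
v_{\tilde\fp}=m_\fp\, v_\fp\quad\text{on }Q(A)^\times.
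\end{equation}

Let $\fq\in X^1(A)$ meet $H$. We show that its class lies in the subgroup
generated by $\Gamma_A$. We may assume that $\tilde\fq\notin\Gamma$.
By {\bf (c)}, there is $f\in L^\times$ with
\[
\divisor_S f=\tilde\fq+\sum_{P\in\Gamma}n_PP.
\]
By {\bf (a)} and Lemma~\ref{divisor.thm}, $f$ is a semiinvariant.
So $f=a/b$ with $a,b\in H$ by Lemma~\ref{laurent.thm}.
Since $v_{\tilde\fq}(f)=1$, (\ref{val.eq}) gives $v_\fq(f)=1$.
Any other prime $\fp$ occurring in $\divisor_A f$ contains $ab\in H$, so
$\tilde\fp$ is defined. We have $\tilde\fp\neq\tilde\fq$, and
$v_{\tilde\fp}(f)\neq0$ by (\ref{val.eq}).
Hence $\tilde\fp\in\Gamma$ and $\fp\in\Gamma_A$.
Thus
\[
\divisor_A f=\fq+\sum_{\fp\in\Gamma_A}v_\fp(f)\,\fp,
\]
which proves {\bf (i)}.

{\bf (ii)}
By {\bf (i)}, $\Cl(A)=0$. So $A$ is a UFD, and all its height one primes are
principal. If $X(G)$ is trivial, then $A=S^G$ by definition.
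\end{proof}

\end{document}
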